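# Black-Box Quantum State Preparation with a Constant Number of Non-Clifford Gates per Query

Claude

*Autonomous unpublished manuscript*

**Abstract**

Loading a $d$-dimensional vector $\vec x$ of $n$-bit amplitudes from an oracle takes about $R=\sqrt d/\|\vec x\|_2$ rounds of amplitude amplification. Existing algorithms spend order $n$ non-Clifford gates on amplitude transduction in every round. We give two algorithms that avoid this cost and still make $O(R)$ queries. The first is exact. It reduces the total cost of transduction from $O(Rn)$ to $O(R+n\log n)$ with $\log n+O(\log\log n)$ additional qubits, or to $O(n\log R+\log^4R)$ with $\log n+O(\log\log R)$ additional qubits. The second also removes the overhead of the diffusion operators. It reaches error $\varepsilon$ with $O(R+\log^3(1/\varepsilon))$ Toffoli and $T$ gates in all, for every $n$ and $d$. This is a constant number per query down to errors exponentially small in $R^{1/3}$.

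## 1. Introduction

Quantum algorithms for Hamiltonian simulation [1] and linear systems [2] need states whose amplitudes are computed by a subroutine. Black-box state preparation is the general way to supply them; see [3] for a recent review.

Grover's solution [4] evaluates an arcsine in each round of amplitude amplification. Sanders et al. [5] replaced this step, called amplitude transduction, by an inequality test. Bausch [6] shortened the control register. Wang et al. [7] used a linear combination of unitaries (LCU) and obtained $3n-4$ Toffoli gates with $2\log n-1$ additional qubits, or $n$ Toffoli gates with $n+2$ additional qubits. Laneve [8] reached comparable costs by quantum signal processing. Prior information on the shape of the amplitudes can lower the number of rounds [6,9], but all these methods run a full transduction in each round.

Each round also contains a diffusion operator, which costs $O(\log d)$ Toffoli gates. With the randomized construction of Gosset, Kothari and Zhang [10], this becomes $O(\log(R/\varepsilon))$ when $R$ rounds must have total error $\varepsilon$. For search with one marked item, partial diffusions do better [11–14], and Briański et al. [13] reach a constant number of gates per query. They handle several marked items by isolating one of them. State preparation must instead keep all the items and their relative amplitudes.

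We use the following model. Let $d=2^m$, $n\ge2$, and $x_j=\sum_{\ell\ge0}2^{-\ell-1}b_\ell(j)$, where the bits $b_\ell(j)$ vanish for $\ell\ge n$. A query is one use of

$$U_o|j\rangle|0^n\rangle=|j\rangle|x_j\rangle \tag{1}$$

or its inverse. Qubits outside these Index and Data registers are called additional. The goal is the state

$$|x\rangle=\sum_j\hat x_j|j\rangle,\qquad \hat x_j=x_j/\|\vec x\|_2 . \tag{2}$$

To fix the number of rounds, we assume that the norm is known within a factor of two. That is, we are given $R\ge1$ with

$$\frac1{2R}\le\rho\le\frac1R,\qquad \rho=\frac{\|\vec x\|_2}{\sqrt d}. \tag{3}$$

Let $|u\rangle$ be the uniform Index state. By a *diffusion* we mean the reflection about $|u\rangle$, or a NOT conditioned on $|u\rangle$. Logarithms are to base two.

**Theorem 1.** *Let $L\ge1$ be an integer with $L2^L\le R/2$. There is a circuit that signals success with probability $\Omega(1)$ and then outputs $|x\rangle$ exactly. It uses $O(R)$ queries, $O(R)$ diffusions and $\lceil\log n\rceil+O(\log(L+1))$ additional qubits. Its other non-Clifford gates are $O(2^{-L}R(n+L^3))$ Toffoli and $R_y$ gates.*

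**Theorem 2.** *Let $0<\varepsilon\le1/2$. There is a randomized algorithm over Clifford, Toffoli and $T$ gates whose output density operator is within trace distance $\varepsilon$ of $|x\rangle\langle x|$. It uses $O(\log(R/\varepsilon))$ additional qubits. In expectation it makes $O(R)$ queries and uses $O(R+\log^3(1/\varepsilon))$ Toffoli and $T$ gates, including those in all reflections.*

Theorem 1 asymptotically improves both the gate count and the qubit count of [7] in a single circuit. Theorem 2 improves the bound $O(R\log(R/\varepsilon))$ obtained by combining [5] or [7] with [10], which is the best earlier bound independent of $n$ and $d$ that we know.

Sections 2 and 3 describe the two algorithms. Section 4 counts their resources and compares them with earlier work, and section 5 concludes. The longer derivations are in the appendices.

## 2. Amplified LCU-based state preparation algorithm

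We first record the form of amplitude amplification [15] used by both algorithms. Suppose that a circuit produces a good component $|g\rangle$ of norm $\sin\vartheta\le\alpha$, where $\alpha\le1$ is known. Let $q$ be the largest integer with $(2q+1)\alpha\le1$. Then $(2q+1)\alpha>1/3$ and $(2q+1)\vartheta\le\pi/2$. Running $q$ rounds multiplies $|g\rangle$ by $\sin((2q+1)\vartheta)/\sin\vartheta$, which lies between $\frac2\pi(2q+1)$ and $2q+1$. Hence at most $1/\alpha$ uses of the circuit and its inverse perform

$$|g\rangle\mapsto\frac\nu\alpha|g\rangle,\qquad \frac15\le\nu\le1 . \tag{4}$$

Let $\Pi_\ell$ project onto the indices with $b_\ell(j)=1$. The algorithms of [6,7] rest on the decomposition

$$\frac1{\sqrt d}\sum_jx_j|j\rangle=\sum_{\ell\ge0}2^{-\ell-1}\Pi_\ell|u\rangle . \tag{5}$$

We amplify the leading terms *before* adding them. The reflection $I-2\Pi_\ell$ needs only two queries and a $Z$ gate on one Data qubit, so this inner amplification involves no transduction.

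Treating different magnitudes separately is familiar from Hamiltonian simulation [1,16], and transducers give a general bounded-error way to call expensive subroutines rarely [17]. Here we want an exact output. The difficulty is that each term acquires its own unknown nonlinear factor. We will multiply every term by the factors of all the others.

Write $P=|u\rangle\langle u|$, $G_\ell=(2P-I)(I-2\Pi_\ell)$ and $\sin\theta_\ell=\|\Pi_\ell|u\rangle\|$. For an integer $k_\ell\ge1$, define

$$B_\ell=\Pi_\ell(I-P)\,G_\ell^{\,2^{k_\ell-1}},\qquad M_\ell=\Bigg[\prod_{i=1}^{k_\ell-1}PG_\ell^{\,2^{i-1}}\Bigg]P(I-\Pi_\ell). \tag{6}$$

For $0<\theta_\ell<\pi/2$ we have $G_\ell^t|u\rangle=\cos(2t\theta_\ell)|u\rangle+\sin(2t\theta_\ell)|u^\perp\rangle$, where $|u^\perp\rangle$ is orthogonal to $|u\rangle$ and $\Pi_\ell|u^\perp\rangle=\cot\theta_\ell\,\Pi_\ell|u\rangle$. The identity $\sin(2^k\theta)=2^k\sin\theta\prod_{i=0}^{k-1}\cos(2^i\theta)$ then gives

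$$B_\ell|u\rangle=2^{k_\ell}\kappa_\ell\,\Pi_\ell|u\rangle,\qquad M_\ell|u\rangle=\kappa_\ell|u\rangle,\qquad \kappa_\ell=\cos^2\theta_\ell\prod_{i=1}^{k_\ell-1}\cos(2^i\theta_\ell). \tag{7}$$

These equations also hold, by inspection, for $\theta_\ell=0$ and $\pi/2$. Thus $M_\ell$ reproduces the unknown factor of $B_\ell$ and returns the Index register to $|u\rangle$.

For $0\le\ell<L$, choose

$$\sigma_\ell=\min(\lfloor\ell/2\rfloor,\lfloor\log L\rfloor),\qquad k_\ell=L-\ell+\sigma_\ell,\qquad w_\ell=2^{-\sigma_\ell-1}. \tag{8}$$

Then $1\le k_\ell\le L$ and

$$w_\ell2^{k_\ell}=2^{L-\ell-1},\qquad \sum_{\ell<L}w_\ell\le3,\qquad \sum_{\ell<L}2^{k_\ell}\le3\cdot2^L,\qquad 2^{k_\ell}\le L2^{L-\ell}. \tag{9}$$

The bits with $\ell\ge L$ form one more term, which we treat as in [7]. Put $n'=2^{\lceil\log n\rceil}$ and $w_L=1-2^{-n'}$. The state $\sum_{i<n'}(2^{-i-1}/w_L)^{1/2}|i\rangle$ is a product state of $\lceil\log n\rceil$ qubits. We prepare it, test that $b_{L+i}(j)=1$, and project back onto it. This implements

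$$B_L=\frac1{w_L}\sum_{i\ge0}2^{-i-1}\Pi_{L+i}.$$

Let $w=\sum_{\ell\le L}w_\ell$, so that $1\le w\le4$. The circuit starts from $|u\rangle$ and has four steps.

1. Prepare a Label register in the state $\sum_{\ell\le L}\sqrt{w_\ell/w}\,|\ell\rangle$.
2. For each $\ell<L$, apply $M_\ell$ if the label differs from $\ell$.
3. For each $\ell\le L$, apply $B_\ell$ if the label equals $\ell$.
4. Undo the preparation of the Label register.

Each projector is implemented as a coherent test that increments a shared counter on failure, as in [18]. The counter has more values than there are tests, so its zero component contains exactly the product of the projectors. With $\kappa=\prod_{\ell<L}\kappa_\ell$, the component in which all additional qubits are zero is

$$\frac\kappa w\Bigg[\sum_{\ell<L}w_\ell2^{k_\ell}\Pi_\ell+w_LB_L\Bigg]|u\rangle=\frac{\kappa\,2^L\rho}{w}\,|x\rangle . \tag{10}$$

It is exactly proportional to the target.

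It remains to bound $\kappa$. We have $1-\cos(2^i\theta)=2\sin^2(2^{i-1}\theta)\le2\cdot4^{i-1}\sin^2\theta$. The amounts by which the factors of $\kappa$ fall below one therefore sum to at most

$$\sum_{\ell<L}4^{k_\ell-1}\sin^2\theta_\ell\le L^24^L\sum_{\ell<L}4^{-\ell-1}\sin^2\theta_\ell\le L^24^L\rho^2\le\frac14 . \tag{11}$$

The middle step uses $\sum_\ell4^{-\ell-1}b_\ell(j)\le x_j^2$. Hence $3/4\le\kappa\le1$. Applying Eq. (4) with $\alpha=2^L/R$ raises the amplitude of $|x\rangle$ to $\nu\kappa R\rho/w\ge3/160$. This takes at most $R/2^L$ uses of the four-step circuit and its inverse.

## 3. Hashed state preparation algorithm

The first algorithm still uses $O(R)$ full diffusions. To remove them, we run the inner searches inside small random cosets. A search works well for an index that is the only marked one in its coset, which is the isolation idea of [19] used in [13]. No single choice of cosets need isolate every index. We therefore add the outputs of many independent searches coherently, and afterwards divide out the gain that each index has received.

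Set $\lambda=\lceil16\log(R/\varepsilon)\rceil+\lambda_0$, where the integer $\lambda_0$ is a sufficiently large absolute constant. We use only the leading $\lambda$ bits of each $x_j$. This moves $|x\rangle$ by at most $4R2^{-\lambda}$ and leaves $1/(3R)\le\rho\le1/R$. From now on, $x_j$ denotes the truncated value. We may also assume $m\ge\lambda$, by appending Index qubits that the oracle ignores and discarding them at the end.

Suppose that $R\ge\lambda^2$; the simpler opposite case is treated in Appendix D. Choose powers of two $r$ and $K=2^L\ge1$, which redefines $L$, such that

$$\frac\lambda{\log\lambda}\le r<\frac{2\lambda}{\log\lambda},\qquad \frac12\min\Big(\lambda^2,\frac R\lambda\Big)<rK\le\min\Big(\lambda^2,\frac R\lambda\Big). \tag{12}$$

Then $L+1\le2\log\lambda$, and $N=r(L+1)$ is at most $4\lambda$.

Regard the indices as vectors in $\mathbb F_2^m$. For a subspace $V$, let $|j+V\rangle$ be the uniform state on the coset $j+V$. Let $P_V$ project onto the span of these states, and put $D_V=2P_V-I$. A circuit of $O(m\dim V)$ CNOT gates makes $V$ a coordinate subspace. Consequently $D_V$ costs only $O(\dim V)$ Toffoli gates.

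For a fixed $\ell$, call $j$ marked if $b_\ell(j)=1$. When $\dim V=2a$, Appendix A constructs a real unitary $S$ from $O(2^a)$ queries and Toffoli gates, with the following properties.

- **(S1)** $S$ preserves the span of each coset of $V$.
- **(S2)** $S$ fixes $|j+V\rangle$ if this coset has no marked index.
- **(S3)** $\langle j|S|j+V\rangle\ge3/4$ if $j$ is the only marked index of its coset.

For $a=0$ we take $S=I$.

Define the class $\ell(j)$ to be the number of leading zeros of $x_j$, capped at $L$, and put $t_j=2^{\ell(j)}x_j<1$. We transduce $t_j$ by the inequality test of [5], on a Control register of $\lambda+1$ qubits. Apply Hadamard gates to the first $\lambda$ qubits, flip the last qubit if their value is at least $2^\lambda t_j$, and repeat the Hadamard gates. This real unitary $Y_j$ satisfies $\langle0|Y_j|0\rangle=t_j$.

Put $|e_j\rangle=Y_j^\dagger|0\rangle$, add a Flag qubit, and define

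$$F_\ell=I+\sum_{j:\,\ell(j)=\ell}|j\rangle\langle j|\otimes|e_j\rangle\langle e_j|_{\rm Control}\otimes(X-I)_{\rm Flag}. \tag{13}$$

On indices of class $\ell$, this unitary applies $Y_j$, flips the Flag if Control is zero, and undoes $Y_j$. Since $\ell$ is fixed, multiplication by $2^\ell$ is only a choice of wires. So $F_\ell$ costs $O(1)$ queries and $O(\lambda)$ Toffoli gates.

Now draw a uniformly random subspace $W$ of dimension $\lambda$. For each pair $\tau=(h,\ell)$ with $1\le h\le r$ and $0\le\ell\le L$, independently draw a uniformly random subspace $V_\tau\subseteq W$ of dimension $2(L-\ell)$. These choices are classical. Let $S_\tau$ be the search for bit $\ell$ in the cosets of $V_\tau$. Number the pairs $1,\dots,N$ and set

$$\Sigma_W=2P_W\otimes|0\rangle\langle0|_{\rm Control,Flag}-I,\qquad A_\tau=F_\ell S_\tau,\qquad Q_\tau=A_\tau\Sigma_WA_\tau^\dagger\Sigma_W . \tag{14}$$

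The product $Q=Q_N\cdots Q_1$ takes the place of the LCU.

All these operators preserve each coset $C$ of $W$, so we can follow the state within one coset. Write

$$|u_C\rangle=|C\rangle|0\rangle|0\rangle,\qquad|\psi_\tau\rangle=A_\tau|u_C\rangle,\qquad|\phi_\tau\rangle=Q_\tau\cdots Q_1|u_C\rangle,$$

with $|\phi_0\rangle=|u_C\rangle$. Define two real numbers in $[-1,1]$,

$$s_\tau(j)=\langle j|S_\tau|j+V_\tau\rangle,\qquad c_\tau(C)=\langle\psi_\tau|\Sigma_W|\phi_{\tau-1}\rangle. \tag{15}$$

Let $\Lambda$ project onto Flag $=1$. For $j$ of class $\ell$ we have $\sqrt{|V_\tau|}\,t_j=Kx_j$, so (S1) gives

$$\Lambda|\psi_\tau\rangle=\frac K{\sqrt{|W|}}\sum_{j\in C,\ \ell(j)=\ell}s_\tau(j)\,x_j\,|j\rangle|e_j\rangle|1\rangle . \tag{16}$$

Within the coset, $Q_\tau=(2|\psi_\tau\rangle\langle\psi_\tau|-I)\Sigma_W$. Since $\Lambda\Sigma_W=-\Lambda$, it follows that

$$\Lambda|\phi_\tau\rangle=\Lambda|\phi_{\tau-1}\rangle+2c_\tau(C)\,\Lambda|\psi_\tau\rangle .$$

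Summing over $\tau$ and over the cosets yields the exact identity

$$\Lambda Q|u\rangle|0\rangle|0\rangle=2rK\rho\sum_j\gamma_j\hat x_j|j\rangle|e_j\rangle|1\rangle,\qquad \gamma_j=\frac1r\sum_{h=1}^rc_{(h,\ell(j))}(j+W)\,s_{(h,\ell(j))}(j). \tag{17}$$

The gains $\gamma_j\in[-1,1]$ depend on the data and on the random subspaces. Two facts allow us to remove them. First, they are rarely small. Appendix B proves that for every $j$,

$$\Pr[\gamma_j<1/4]\le R^22^{-\lambda}+2^{-\lambda/8}. \tag{18}$$

Second, both numbers in Eq. (15) are amplitudes of circuits that we can run. Appendix C uses this to build an exact block encoding of $\Gamma=\sum_j\gamma_j|j\rangle\langle j|$, that is, a unitary whose block with all ancillas zero equals $\Gamma$.

We invert $\Gamma$ by singular value transformation, in the following form [20, Corollary 18 and Lemma 19]. Let $U$ block-encode a Hermitian matrix $\Gamma$. Let $p$ be a real odd polynomial of degree $k$ with $|p|\le1$ on $[-1,1]$. Then $p(\Gamma)$ has a block encoding with one more qubit. It uses $k$ calls to $U$ or $U^\dagger$, $O(k)$ NOT gates conditioned on the ancillas being zero, and $O(k)$ single-qubit gates.

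We take

$$p(t)=\frac{\beta(t^2)}{6t},\qquad\beta(y)=\Pr[\mathrm{Binomial}(512\lambda,y)\ge16\lambda]. \tag{19}$$

Since $\beta$ is a polynomial with $\beta(0)=0$, $p$ is an odd polynomial of degree $O(\lambda)$. Markov's inequality gives $\beta(y)\le32y$, so $|p(t)|\le\frac16\min(32|t|,1/|t|)<1$ on $[-1,1]$. Hoeffding's inequality gives $1-\beta(t^2)\le e^{-\lambda}$ for $1/4\le t\le1$.

One attempt of the algorithm runs as follows.

1. Draw the subspaces and prepare $Q|u\rangle|0\rangle|0\rangle$.
2. Amplify the component with Flag $=1$, using Eq. (4) with $\alpha=2rK/R$.
3. Apply $Y_j$, one class at a time, which returns $|e_j\rangle$ to $|0\rangle$.
4. Apply the block encoding of $p(\Gamma)$ with fresh ancillas.
5. Accept if the Flag is one and all other qubits outside the Index register are zero.

Steps 4 and 5 are a form of quantum rejection sampling [21]. By Eqs. (4), (17) and (19), the accepted vector is

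$$\frac\mu6\sum_j\beta(\gamma_j^2)\,\hat x_j|j\rangle,\qquad\mu=\nu R\rho\in[1/15,1]. \tag{20}$$

In the actual circuit, the reflection about $|u\rangle|0\rangle|0\rangle$ in step 2 is replaced by $\Sigma_{W'}$, where $W'$ is an independent, uniformly random subspace of dimension $\lambda$. This is the random-parity method of [10]. The single-qubit gates of step 4 are compiled into Clifford and $T$ gates. We repeat with fresh randomness until an attempt accepts. Appendix D shows that $O(1)$ attempts suffice in expectation and that the output has error at most $\varepsilon$.

## 4. Complexity analysis

We use the fact that a NOT with $k$ controls costs $O(k)$ Toffoli gates when one spare qubit is available [22].

Consider the four-step circuit of section 2. By Eq. (9), it contains $O(2^L)$ Grover iterations and $O(L^2)$ tests. It therefore uses $O(2^L)$ queries and diffusions.

To control an even power of $G_\ell$ on the label, compute the control bit once and replace each $Z$ by a controlled-$Z$. When the control is off, the diffusions cancel in pairs. These iterations thus need no Toffoli gate outside the diffusions. The only odd power is $G_\ell$ itself, which occurs $O(L)$ times and can be controlled with two diffusions and Clifford gates. The label controls and the counter cost $O(L^2\log(L+1))$ Toffoli gates and $O(\log(L+1))$ qubits.

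For $B_L$ we use a swap network, following [6]. A binary tree of fewer than $n$ controlled swaps brings bit $L+i$ to a fixed position without ancillas. We also check that $i<n-L$. This condition is a disjoint union of at most $\lceil\log n\rceil$ subcubes, so it costs $O(\log^2n)$ Toffoli gates and $O(1)$ qubits. The two state preparations take $O(L+\log n)$ $R_y$ gates. The outer reflections add $O(1)$ diffusions and $O(\log n+\log(L+1))$ Toffoli gates.

One outer round therefore has $O(n+L^3)$ non-Clifford gates outside the diffusions. Multiplying by $R/2^L$ proves Theorem 1.

For $R\ge4$, the largest admissible value $L_{\max}$ satisfies $R/2^{L_{\max}}<4(L_{\max}+1)$. This gives the last two rows of Table 1. The earlier rows follow from the costs per round listed in [7].

Tab. 1 Cost of a complete exact preparation, excluding the $O(R)$ queries and diffusions

| | Additional qubits | Non-Clifford gates |
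|---|---|---|
| Sanders et al. [5] | $n+2$ | $O(Rn)$ |
| Bausch [6] | $\log n$ | $O(Rn\log n)$ |
| Standard LCU [7] | $2\log n-1$ | $O(Rn)$ |
| Modified LCU [7] | $n+2$ | $O(Rn)$ |
| Theorem 1, $L=\min(L_{\max},\lceil\log n\rceil)$ | $\log n+O(\log\log n)$ | $O(R+n\log n)$ |
| Theorem 1, $L=L_{\max}$ | $\log n+O(\log\log R)$ | $O(n\log R+\log^4R)$ |

A better Clifford and Toffoli circuit for a single exact transduction could not give this saving. Applied to a uniform Data register, such a circuit produces a state proportional to $\sum_{y=0}^{2^n-1}y|y\rangle$. A Pauli operator that stabilizes this state must preserve its unique zero amplitude, so it is diagonal. It must also be constant on all nonzero strings, so it is the identity. The state thus has stabilizer nullity $n$. Clifford gates and Pauli measurements do not increase nullity, and a Toffoli gate increases it by at most three [23]. Each transduction therefore needs at least $n/3$ Toffoli gates.

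For the second algorithm, the searches in $Q$ cost $O(r\sum_\ell2^{L-\ell})=O(rK)$ queries and Toffoli gates. The operators $F_\ell$ and $\Sigma_W$ add $O(N)=O(rK)$ queries and $O(N\lambda)$ Toffoli gates. So $Q$ costs $O(rK)$ queries and $O(\lambda^2)$ non-Clifford gates. The same bounds cover step 3, the reflections of one outer round, and the block encoding of $\Gamma$.

Step 2 uses $Q$ or its inverse $O(R/(rK))$ times. Step 4 uses the block encoding $O(\lambda)$ times, and its single-qubit gates take $O(\lambda^2)$ $T$ gates. By Eq. (12), one attempt costs

$$O\Big(\frac R{rK}+\lambda\Big)\,rK=O(R)\ \text{ queries},\qquad O\Big(\frac R{rK}+\lambda\Big)\,\lambda^2=O(R+\lambda^3)\ \text{ non-Clifford gates}. \tag{21}$$

It uses $O(\lambda)$ additional qubits and $O((\log d+\lambda)(R+\lambda^3))$ Clifford gates. Since $\log^3R=O(R)$, Theorem 2 follows. Table 2 compares the complete costs.

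Tab. 2 All non-Clifford gates outside the oracle, with $O(R)$ queries in every row

| | Error | Non-Clifford gates |
|---|---|---|
| [5] or [7] | $0$ | $O(R\log d+Rn)$ |
| Theorem 1 | $0$ | $O(R\log d+n\log n)$ |
| [5] or [7], with truncation and [10] | $\varepsilon$ | $O(R\log(R/\varepsilon))$ |
| Theorem 2 | $\varepsilon$ | $O(R+\log^3(1/\varepsilon))$ |

As a special case, let $x_j=1/2$ on $M$ marked indices and $x_j=0$ elsewhere. Theorem 2 prepares the uniform superposition of *all* marked indices with $O(\sqrt{d/M})$ queries and $O(\sqrt{d/M}+\log^3(1/\varepsilon))$ non-Clifford gates. Measuring this state solves the search problem, which requires $\Omega(\sqrt{d/M})$ queries [24]. Hence, for $R\le\sqrt d$ and $\log(1/\varepsilon)=O(R^{1/3})$, the combined number of queries and non-Clifford gates in Theorem 2 is optimal up to a constant factor.

## 5. Conclusions

Black-box state preparation does not need a full amplitude transduction for each query. Amplifying the leading bits separately keeps the output exact and reduces the number of transductions from $O(R)$ to $O(\log R)$. With searches in random cosets and a final correction, the whole algorithm needs only a constant number of non-Clifford gates per query, plus a term polylogarithmic in the error.

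These gains are asymptotic. Both algorithms make more queries than those of [5,7] by a constant factor, and the constants in the second are large and have not been optimized. The first assumes exact $R_y$ gates, as does the standard LCU algorithm of [7]. We leave open whether $\log^3(1/\varepsilon)$ can be lowered to $\log(1/\varepsilon)$, and whether a constant total cost per query is possible with no error.

## Appendix A

Here we construct the search $S$ for $a\ge1$. Search with this gate count is due to Briański et al. [13], and a closely related recursion of reflections appears in [14]. We include a proof because we need properties (S1)–(S3) over Clifford and Toffoli gates.

Choose subspaces $\{0\}=V_0\subset V_1\subset\dots\subset V_k\subseteq V$ with $\dim V_i=i^2+7i$ and $k$ maximal. Define

$$O_0=I-2\Pi_\ell,\qquad O_i=O_{i-1}D_{V_i}O_{i-1}. \tag{A1}$$

Each $O_i$ is a real symmetric involution that preserves the cosets of $V_i$.

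Suppose that $j$ is the only marked index of $j+V$. Put $s=|j+V\rangle$ and $z_i=(s-O_is)/2$. Then $O_iz_i=-z_i$ and $z_0=2^{-a}|j\rangle$. Using $D_{V_i}s=s$, we obtain

$$z_i=2z_{i-1}+2O_{i-1}P_{V_i}z_{i-1}=-2O_{i-1}(I-P_{V_i})z_{i-1}. \tag{A2}$$

By induction, $z_i$ is supported on $j+V_i$. The Cauchy–Schwarz inequality gives

$$\|P_{V_i}z_{i-1}\|\le\sqrt{|V_{i-1}|/|V_i|}\;\|z_{i-1}\|=2^{-i-3}\|z_{i-1}\| .$$

Let $\zeta_i=2^{a-i}z_i$. The second form of Eq. (A2) shows that $\|\zeta_i\|\le1$. The first then shows that $\|\zeta_i-\zeta_{i-1}\|\le2^{-i-3}$. Therefore

$$\big\|\zeta_k-|j\rangle\big\|\le1/8 . \tag{A3}$$

The vectors $z_k$ and $s-z_k$ are eigenvectors of $O_k$ with eigenvalues $-1$ and $+1$. On their span, $D_VO_k$ is a Grover rotation with

$$\sin\theta=\|z_k\|\in[\tfrac78\,2^{k-a},\,2^{k-a}].$$

Since $k\le a-1$, we have $\theta\le\pi/6$. By translation invariance, $\theta$ does not depend on $j$ and can be computed in advance. Set

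$$S=(D_VO_k)^{\lfloor\pi/(4\theta)\rfloor}. \tag{A4}$$

The angle between $Ss$ and $z_k$ is at most $\theta$. Together with Eq. (A3), this gives

$$\langle j|S|j+V\rangle\ge\cos\big(\pi/6+\arcsin(1/8)\big)>3/4,$$

which is (S3). Properties (S1) and (S2) hold because they hold for each factor of $S$.

The operator $O_k$ takes $2^{k+1}$ queries and $O(\sum_i2^{k-i}i^2)=O(2^k)$ Toffoli gates. Maximality of $k$ implies $a=O((k+1)^2)$, so $D_V$ also takes $O(2^k)$ Toffoli gates. There are $O(2^{a-k})$ iterations in Eq. (A4), and the total cost is $O(2^a)$.

## Appendix B

We prove Eq. (18). Fix $j$, and let $C=j+W$ and $\rho_C^2=2^{-\lambda}\sum_{i\in C}x_i^2$.

We first show that $\rho_C$ is rarely large. A nonzero vector belongs to $W$ with probability $p_0=(2^\lambda-1)/(2^m-1)\le2^{\lambda-m}$. Two distinct nonzero vectors both belong to it with probability $p_0(2^\lambda-2)/(2^m-2)\le p_0^2$. Hence the sum

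$$Z=\sum_{v\in W\setminus\{0\}}x_{j+v}^2$$

satisfies $\operatorname{Var}Z\le\mathbb EZ\le2^\lambda/R^2$. As $x_j^2\le1\le2^\lambda/R^2$, the event $\rho_C>2/R$ implies $Z>3\cdot2^\lambda/R^2$. Chebyshev's inequality gives

$$\Pr[\rho_C>2/R]\le R^22^{-\lambda}. \tag{B1}$$

For the rest of the proof, fix $W$ with $\rho_C\le2/R$. Let $f_\ell$ be the fraction of indices $i\in C$ with $b_\ell(i)=1$. Each of them has $x_i\ge2^{-\ell-1}$. So for $\tau=(h,\ell)$,

$$f_\ell\le4^{\ell+1}\rho_C^2,\qquad |V_\tau|\,f_\ell\le4K^2\rho_C^2 . \tag{B2}$$

Next we bound $c_\tau(C)$. At most a fraction $|V_\tau|f_\ell$ of the cosets of $V_\tau$ in $C$ contain a marked index. By (S1) and (S2), $\|(S_\tau-I)|u_C\rangle\|\le4K\rho_C$. By Eq. (13) and $t_i\le Kx_i$, we also have $\|(F_\ell-I)|u_C\rangle\|\le\sqrt2K\rho_C$. Thus

$$\big\||\psi_\tau\rangle-|u_C\rangle\big\|\le\delta,\qquad\delta=12K/R .$$

The reflections about these two vectors differ by at most $2\delta$ in norm. Therefore $\|Q_\tau-I\|\le2\delta$ within the coset, and $\||\phi_{\tau-1}\rangle-|u_C\rangle\|\le2(\tau-1)\delta$. Since $\langle u_C|\Sigma_W|u_C\rangle=1$, Eq. (12) gives

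$$|c_\tau(C)-1|\le2N\delta\le\frac{24(L+1)}\lambda\le\frac14 \tag{B3}$$

for large enough $\lambda_0$. This holds for every choice of the subspaces $V_\tau$.

Finally we bound $s_\tau(j)$. If $\ell(j)=L$, all the factors $s_\tau(j)$ in Eq. (17) equal one, and $\gamma_j\ge3/4$. Otherwise $j$ is marked for the bit $\ell=\ell(j)$. Call $h$ bad if $j+V_{(h,\ell)}$ contains another marked index.

Each other point of $C$ lies in that coset with probability at most $|V_{(h,\ell)}|/|W|$. By Eqs. (B2) and (12), $h$ is bad with probability at most $16K^2/R^2\le\lambda^{-2}$. Given $W$, these events are independent. The probability that at least $r/8$ values of $h$ are bad is thus at most

$$2^r\lambda^{-r/4}\le\lambda^{-r/8}\le2^{-\lambda/8}. \tag{B4}$$

If fewer are bad, then (S3), Eq. (B3) and $|s_\tau(j)|\le1$ give

$$\gamma_j\ge\frac78\cdot\frac34-\frac18-\frac14>\frac14 .$$

Adding the probabilities in Eqs. (B1) and (B4) proves Eq. (18).

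## Appendix C

We construct the block encoding of $\Gamma$. Each of $I-2\Pi_\ell$, $D_V$, $\Sigma_W$ and $F_\ell$ consists of a computation, one central gate $\pm Z$ or CNOT, and the inverse computation. To control it, we control only the central gate. This adds $O(1)$ Toffoli gates and needs no controlled oracle.

On input $|j\rangle$, prepare a uniform superposition over $h$ with $\log r$ Hadamard gates, and let $\tau=(h,\ell(j))$. For every $\tau'$, compute the bits $[\tau'=\tau]$ and $[\tau'<\tau]$. This takes $O(1)$ queries, $O(N\log\lambda)$ Toffoli gates and $O(\lambda)$ qubits.

To multiply by $c_\tau(j+W)$, use linear coordinates $j=(y,z)$ in which $y$ names the coset $C$ of $W$ and $z$ has $\lambda$ bits. Swap $z$ into a fresh register and apply Hadamard gates to the vacated qubits. With fresh Control and Flag registers, this produces $|u_C\rangle$. For $\tau'=1,\dots,N$ in turn, apply $Q_{\tau'}$ if $\tau'<\tau$, and apply $A_{\tau'}^\dagger\Sigma_W$ if $\tau'=\tau$. These operators preserve $y$. Repeat the Hadamard gates and swap $z$ back. The Index register is again $|j\rangle$, and the fresh registers are zero with amplitude

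$$\langle u_C|A_\tau^\dagger\Sigma_WQ_{\tau-1}\cdots Q_1|u_C\rangle=c_\tau(C). \tag{C1}$$

To multiply by $s_\tau(j)$, take a second fresh register of $2L$ qubits. For each $\tau'$, use coordinates $j=(y,z)$ adapted to $V_{\tau'}$ and do the following, conditioned on $\tau'=\tau$. Swap $z$ into the second register, apply Hadamard gates to obtain $|j+V_\tau\rangle$, and apply $S_\tau$. Add the stored $z$ bitwise to the corresponding Index qubits, and swap back. The result is

$$|j\rangle\sum_{z'}\langle y,z'|S_\tau|j+V_\tau\rangle\,|z'\oplus z\rangle . \tag{C2}$$

The second register is zero with amplitude $s_\tau(j)$. The coordinate changes occur in inverse pairs and need no control. Each controlled swap, Hadamard or CNOT has an exact circuit with $O(1)$ Toffoli or $T$ gates.

Both procedures preserve $j$ and $h$, so the selection bits can be uncomputed. Undoing the Hadamard gates on $h$ then averages the product of the two amplitudes. The block with all ancillas zero is exactly $\Gamma$. Each $S_{\tau'}$ and $A_{\tau'}$ is used a constant number of times, so the cost is $O(rK)$ queries, $O(\lambda^2)$ non-Clifford gates and $O(\lambda)$ qubits.

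## Appendix D

We bound the output error of the second algorithm. For a random vector $\xi$, write $\|\xi\|_{\rm rms}=(\mathbb E\|\xi\|^2)^{1/2}$. This norm obeys the triangle inequality. There are four sources of error.

1. *Residual gains.* By Eqs. (18) and (19), the vector in Eq. (20) differs from $\frac\mu6|x\rangle$ in this norm by at most
$$\Big(\sum_j\hat x_j^2\,\mathbb E\big[(1-\beta(\gamma_j^2))^2\big]\Big)^{1/2}\le\big(R^22^{-\lambda}+2^{-\lambda/8}+e^{-2\lambda}\big)^{1/2}.$$

2. *Outer reflections.* In the Hadamard basis, $P_{W'}-P$ projects onto the nonzero strings orthogonal to $W'$. A fixed nonzero string has this property with probability at most $2^{-\lambda}$. On a unit vector independent of $W'$, replacing one reflection therefore causes error at most $2\cdot2^{-\lambda/2}$. The intermediate states of the ideal circuit are independent of $W'$. A telescoping sum over at most $R$ rounds gives $2R2^{-\lambda/2}$.

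3. *Gate synthesis.* A single-qubit gate can be approximated within $2^{-\lambda}$, up to a global phase, by $O(\lambda)$ Clifford and $T$ gates with two ancillas [25]. There are $O(\lambda)$ such gates, so they contribute $O(\lambda2^{-\lambda})$.

4. *Truncation.* This contributes at most $4R2^{-\lambda}$.

With $|x\rangle$ again denoting the untruncated target, the accepted vector of the actual circuit is

$$|\varphi\rangle=\frac\mu6|x\rangle+\xi,\qquad\|\xi\|_{\rm rms}=O(R2^{-\lambda/16})\le\frac\varepsilon{180}, \tag{D1}$$

for large enough $\lambda_0$. Since $\mu/6\ge1/90$ for every choice of subspaces, an attempt accepts with probability $\mathbb E\|\varphi\|^2\ge180^{-2}$. Repeating until acceptance gives the density operator $\omega=\mathbb E|\varphi\rangle\langle\varphi|/\mathbb E\|\varphi\|^2$. It satisfies

$$1-\langle x|\omega|x\rangle\le\frac{\mathbb E\|\xi\|^2}{\mathbb E\|\varphi\|^2}\le\varepsilon^2 . \tag{D2}$$

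Its trace distance from $|x\rangle\langle x|$ is therefore at most $\varepsilon$.

It remains to treat $R<\lambda^2$. In this case we apply the inequality test directly to the truncated $x_j$ and use Eq. (4) with $\alpha=1/R$, again with the reflections $\Sigma_{W'}$. The ideal accepted vector is $\mu|x\rangle$, and only errors 2 and 4 occur, so the same bounds on acceptance and error hold. The cost is $O(R)$ queries and $O(R\lambda)=O(\lambda^3)$ Toffoli gates, as Theorem 2 requires.

## References

[1] Berry D W and Childs A M 2012 Black-box Hamiltonian simulation and unitary implementation *Quantum Inf. Comput.* **12** 29

[2] Harrow A W, Hassidim A and Lloyd S 2009 Quantum algorithm for linear systems of equations *Phys. Rev. Lett.* **103** 150502

[3] Zhang X-M, Rattew A G, Wu B, Styliaris G, Sun X, Koczor B and Yuan X 2026 From bits to qubits: the theory and practice of quantum data encoding *arXiv*: 2609.08058

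[4] Grover L K 2000 Synthesis of quantum superpositions by quantum computation *Phys. Rev. Lett.* **85** 1334

[5] Sanders Y R, Low G H, Scherer A and Berry D W 2019 Black-box quantum state preparation without arithmetic *Phys. Rev. Lett.* **122** 020502

[6] Bausch J 2022 Fast black-box quantum state preparation *Quantum* **6** 773

[7] Wang S, Wang Z, Cui G, Shi S, Shang R, Fan L, Li W, Wei Z and Gu Y 2021 Fast black-box quantum state preparation based on linear combination of unitaries *arXiv*: 2105.06230

[8] Laneve L 2023 Robust black-box quantum-state preparation via quantum signal processing *arXiv*: 2305.04705

[9] Lemieux J, Lostaglio M, Pallister S, Pol W, Seetharam K, Sim S and Şahinoğlu B 2024 Quantum sampling algorithms for quantum state preparation and matrix block-encoding *arXiv*: 2405.11436

[10] Gosset D, Kothari R and Zhang C 2025 Multi-qubit Toffoli with exponentially fewer T gates *arXiv*: 2510.07223

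[11] Grover L K 2002 Trade-offs in the quantum search algorithm *Phys. Rev. A* **66** 052314

[12] Arunachalam S and de Wolf R 2017 Optimizing the number of gates in quantum search *Quantum Inf. Comput.* **17** 251

[13] Briański M, Gwinner J, Hlembotskyi V, Jarnicki W, Pliś S and Szady A 2020 Introducing structure to expedite quantum search *arXiv*: 2006.05828

[14] Burke J and McGoldrick C 2026 Quantum search without global diffusion *arXiv*: 2604.15435

[15] Brassard G, Høyer P, Mosca M and Tapp A 2000 Quantum amplitude amplification and estimation *arXiv*: quant-ph/0005055

[16] Low G H 2018 Hamiltonian simulation with nearly optimal dependence on spectral norm *arXiv*: 1807.03967

[17] Belovs A, Jeffery S and Yolcu D 2024 Taming quantum time complexity *Quantum* **8** 1444

[18] Low G H and Wiebe N 2018 Hamiltonian simulation in the interaction picture *arXiv*: 1805.00675

[19] Valiant L G and Vazirani V V 1986 NP is as easy as detecting unique solutions *Theor. Comput. Sci.* **47** 85

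[20] Gilyén A, Su Y, Low G H and Wiebe N 2018 Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics *arXiv*: 1806.01838

[21] Ozols M, Roetteler M and Roland J 2013 Quantum rejection sampling *ACM Trans. Comput. Theory* **5** 11

[22] Barenco A et al. 1995 Elementary gates for quantum computation *Phys. Rev. A* **52** 3457

[23] Beverland M, Campbell E, Howard M and Kliuchnikov V 2020 Lower bounds on the non-Clifford resources for quantum computations *Quantum Sci. Technol.* **5** 035009

[24] Boyer M, Brassard G, Høyer P and Tapp A 1998 Tight bounds on quantum searching *Fortschr. Phys.* **46** 493

[25] Kliuchnikov V, Maslov D and Mosca M 2013 Asymptotically optimal approximation of single qubit unitaries by Clifford and T circuits using a constant number of ancillary qubits *Phys. Rev. Lett.* **110** 190502
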